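\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{An elementary construction of continuous Euler flows in $L^1_t(C_x^{1/3-\eps})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buckmaster, De Lellis and Sz\'ekelyhidi proved that the periodic Euler equations have nonzero continuous weak solutions which are compactly supported in time and lie in $L^1_t(C_x^{1/3-\eps})$. We give a short, self-contained proof. The iteration is defined by explicit formulas and propagates one spatial derivative and no time derivative. Apart from calculus it uses only the basic bounds for the heat kernel. It produces a single two-dimensional solution which serves for every $\eps>0$.
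\end{abstract}

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. A locally square integrable field $v:\T^d\times\R\to\R^d$ is a \emph{weak solution} of the Euler equations if, for some distribution $p$,
\begin{equation}\label{e:euler}
\partial_t v+\div(v\otimes v)+\nabla p=0,\qquad \div v=0
\end{equation}
in the sense of distributions. We write $\|f\|_0$ for the supremum norm and $[f]_\alpha$ for the H\"older seminorm in the space variable. A continuous field with compact support in time thus belongs to $L^1_t(C^\alpha_x)$ when $\int[v(t)]_\alpha\,dt<\infty$.

Smooth solutions conserve the kinetic energy $\frac12\int|v|^2\,dx$. Onsager \cite{Onsager} predicted that conservation holds above the H\"older exponent $\frac13$ and can fail below it. The first assertion was proved in \cite{CET}. The study of the second began with Scheffer's discontinuous example \cite{Scheffer}. De Lellis and Sz\'ekelyhidi brought convex integration to the problem \cite{DS1,DS2} and found the first continuous examples \cite{DS3}. Exponents below $\frac15$ were reached in \cite{Isett1,BDIS}, and exponents below $\frac13$ at almost every time in \cite{B}. Buckmaster, De Lellis and Sz\'ekelyhidi then obtained the following result.

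\begin{theorem}[\cite{BDS}]\label{t:main}
Let $0<\eps<\frac13$. Then \eqref{e:euler} has a continuous weak solution $v:\T^3\times\R\to\R^3$ which is not identically zero, has compact support in time, and belongs to $L^1_t(C_x^{1/3-\eps})$.
\end{theorem}

The theorem now also follows from Isett's proof of Onsager's conjecture \cite{Isett2}, from its simplification in \cite{BDSV}, and from the planar construction of Giri and Radu \cite{GR}. The shortest route known to us is the scheme of \cite{BDSV}. It glues exact Euler solutions, for which it needs their local existence and stability theory. It then transports Mikado flows along Lagrangian trajectories, and it controls the errors by Schauder, stationary phase, commutator and material derivative estimates. The purpose of this note is to prove Theorem \ref{t:main} without any of these tools. Our solution is independent of $\eps$ and of $x_3$. We do not claim a H\"older bound which is uniform in time.

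Here is an outline. Time is divided into intervals, which are treated independently of one another. Suppose that on one of them, rescaled to unit length, the error has size $\delta$. A small corrector moves the error into an initial layer of length a little larger than $\delta$. In that layer four shear waves of frequency about $\delta^{-2}$ cancel it, one after another. Their cost in $L^1_t(C^\alpha_x)$ is roughly $\delta\cdot\delta^{-2\alpha}$. The interval is then subdivided, finely inside the layer and coarsely outside. By the time the error has been reduced to $\delta$, these subdivisions have contributed a factor of roughly $\delta^{-\alpha}$. The product $\delta^{1-3\alpha}$ is small when $\alpha<\frac13$.

Several ingredients are borrowed. The Euler--Reynolds iteration comes from \cite{DS3}, the use of potentials to localize plane waves from \cite{DS1,DS2}, and the use of estimates that vary with time from \cite{B,BDS}. The closest method is that of Cheskidov and Luo \cite{CL1}. They concentrate the waves in time and compensate with a temporal corrector, a device which goes back to \cite{BV}. Their Euler solutions lie in $L^1_t(C^{1-\eps}_x)$ but are unbounded. Different directions are assigned disjoint times in \cite{CL2,GR,BCK}, and Bru\`e, Colombo and Kumar \cite{BCK} cancel the time average of the stress over short intervals, as we do. De Rosa and Haffter \cite{DH} combine concentration in time with continuity by means of gluing.

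What we add is a form of the iteration step which is invariant under scaling and closes with spatial Lipschitz bounds alone. An explicit phase replaces the flow map, and the classical Airy stress function replaces the inverse divergence. All the bookkeeping in time is then done by one number, the sum of $|I|^{1-\alpha}$ over the intervals $I$.

\section{Iteration scheme}\label{s:scheme}

We work in two dimensions until the last paragraph of the proof. The symbol $\nabla$ always refers to the space variables, and vectors and matrices carry the Euclidean norm.

\subsection{Euler--Reynolds system}

The approximate solutions satisfy
\begin{equation}\label{e:ER}
\partial_t v+\div(v\otimes v)+\nabla p=\div R,\qquad \div v=0,
\end{equation}
where $R$ is a symmetric $2\times2$ matrix field, not necessarily trace-free.

\subsection{Subdivision of the time interval}

A \emph{subdivision} $\II$ is a finite family of nondegenerate closed intervals with disjoint interiors and union $[0,1]$. A \emph{triple over $\II$} consists of a smooth solution $(v,p,R)$ of \eqref{e:ER} on each $\T^2\times I$, $I\in\II$, such that the velocities agree at common endpoints and vanish at $t=0$ and $t=1$. The pressure and the stress may jump from one interval to the next. Since only $v$ is differentiated in time, a triple extended by zero solves \eqref{e:ER} on $\T^2\times\R$ in the sense of distributions.

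\subsection{Inductive estimates}

At stage $q$ we have two positive numbers $\mu_q,\delta_q$, a subdivision $\II_q$, and a triple $(v_q,p_q,R_q)$ over $\II_q$. For every $I\in\II_q$ and $t\in I$ we require
\begin{equation}\label{e:inductive}
\|R_q(t)\|_0\le\delta_q,\qquad
\|\nabla v_q(t)\|_0+\delta_q^{-1}\|\nabla R_q(t)\|_0\le\frac{\mu_q^2}{|I|}.
\end{equation}
So the triple may be rough only where the intervals are short. We measure how often this happens by
\[
S_q(\alpha)=\sum_{I\in\II_q}|I|^{1-\alpha}.
\]

\subsection{The main proposition}

\begin{proposition}\label{p:main}
There is a universal constant $M\ge1$ with the following property. Let $0<\mu_q\le\frac12$ and $0<\delta_q\le\mu_q^4$, and set
\begin{equation}\label{e:recursion}
\mu_{q+1}=\tfrac12\mu_q,\qquad \delta_{q+1}=M\mu_q\delta_q.
\end{equation}
Suppose that a triple over $\II_q$ satisfies \eqref{e:inductive} and $\|v_q\|_0\le1$. Then there are a subdivision $\II_{q+1}$ and a triple over it which satisfy \eqref{e:inductive} at stage $q+1$ and, for all $0<\alpha<\frac13$,
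\begin{align}
\|v_{q+1}-v_q\|_0&\le M\mu_q^{1/2},\label{e:C0}\\
\int_0^1[v_{q+1}(t)-v_q(t)]_\alpha\,dt&\le M\mu_q^{-1}\delta_q^{1-2\alpha}S_q(\alpha),\label{e:L1}\\
S_{q+1}(\alpha)&\le10M\mu_q^{-\alpha}S_q(\alpha).\label{e:S}
\end{align}
\end{proposition}

We prove the proposition in Sections \ref{s:construction}--\ref{s:stress} and deduce the theorem in Section \ref{s:theorem}. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends at most on the number of derivatives being estimated. In particular, $C$ never depends on $M$, on $\alpha$ or on the stage.

\section{The inductive construction}\label{s:construction}

\subsection{Preliminaries}

We write $(x_1,x_2)^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. For a scalar function $h$, the Airy tensor
\[
\nabla^\perp\otimes\nabla^\perp h=
\begin{pmatrix}\partial_{22}h&-\partial_{12}h\\-\partial_{12}h&\partial_{11}h\end{pmatrix}
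\]
is symmetric and divergence-free. We let $G_r=e^{r^2\Delta}$ be Gaussian smoothing in space at scale $r$, and $\PP=\Id-\nabla\Delta^{-1}\div$ the Leray projection. For smooth $f$ on a square torus of any size,
\begin{gather}
\|G_rf\|_0\le\|f\|_0,\qquad \|f-G_rf\|_0\lesssim r\|\nabla f\|_0,\qquad
\|\nabla^kG_rf\|_0\lesssim r^{-k}\|f\|_0,\label{e:heat}\\
\|\nabla^k\PP G_rf\|_0\lesssim r^{-k}\|f\|_0\qquad(k\ge1).\label{e:oseen}
\end{gather}
The constants do not depend on the size of the torus. These classical bounds are proved in the appendix.

Let $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)/\sqrt2$ and $e_4=(1,-1)/\sqrt2$. For a symmetric matrix $A$ put $c_1(A)=A_{11}$, $c_2(A)=A_{22}$ and $c_3(A)=-c_4(A)=A_{12}$. Then
\begin{equation}\label{e:algebra}
\sum_{j=1}^4c_j(A)\,e_j\otimes e_j=A,\qquad \sum_{j=1}^4e_j\otimes e_j=2\,\Id,\qquad |c_j(A)|\le|A|.
\end{equation}
Finally, fix $g_1,\dots,g_4\in C_c^\infty((0,1))$ with disjoint supports and $\int g_j^2=2$.

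\subsection{Rescaling}

Fix an interval $I=[t_0,t_0+\tau]\in\II_q$. Write $\mu=\mu_q$, $\delta=\delta_q$ and
\[
(v,p,R)(x,t)=(v_q,p_q,R_q)(\tau x,t_0+\tau t),\qquad 0\le t\le1.
\]
This is a smooth solution of \eqref{e:ER} with spatial period $1/\tau$, and
\begin{equation}\label{e:unit}
\|v\|_0\le1,\qquad\|\nabla v\|_0\le\mu^2,\qquad\|R\|_0\le\delta,\qquad\|\nabla R\|_0\le\mu^2\delta.
\end{equation}
We shall modify it without changing $v$ at $t=0$ and $t=1$. The length of the initial layer, the frequency of the waves and the order of the new error will be, respectively,
\[
\theta=\delta/\mu,\qquad\Lambda=\delta^{-2},\qquad\eta=\mu\delta.
\]
They satisfy $\theta,\eta<1<\Lambda$ and
\begin{equation}\label{e:parameters}
\delta/\theta=\mu,\qquad\theta\mu^2=\eta,\qquad(\Lambda\theta)^{-1}=\eta.
\end{equation}

\subsection{Concentration of the Reynolds stress}

Let $R_*=G_{1/\mu}R$ and $\bar R=\int_0^1R\,dt$. Define
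\[
b_j(x,t)=\theta^{-1/2}g_j(t/\theta)\sqrt{2\delta-c_j\big(G_{1/\mu}\bar R(x)\big)},
\qquad Q=\frac12\sum_{j=1}^4b_j^2\,e_j\otimes e_j.
\]
The radicand lies in $[\delta,3\delta]$, so the $b_j$ are smooth. Their supports in time are disjoint subsets of $(0,\theta)$. By \eqref{e:algebra},
\begin{equation}\label{e:average}
\int_0^1(R_*+Q)\,dt=4\delta\,\Id.
\end{equation}
The corrector is the divergence-free field
\[
u(t)=-\PP\div\int_0^t(R_*+Q)\,ds.
\]
It vanishes at $t=0$, and by \eqref{e:average} also at $t=1$. With $p'=-\Delta^{-1}\div\div(R_*+Q)$ it solves
\begin{equation}\label{e:u}
\partial_tu+\nabla p'=-\div(R_*+Q).
\end{equation}

\subsection{The waves}

Let $\xi_j$ be the unit vector with $\xi_j^\perp=e_j$. Choose $\lambda_j\in[\Lambda,10\Lambda]$ such that $\lambda_j\xi_j\in2\pi\tau\Z^2$. This is possible because the admissible values are spaced at most $2\sqrt2\pi<9$ apart. Set
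\[
V=G_\theta v,\qquad\phi_j(x,t)=\xi_j\cdot\Big(x-\int_0^tV(x,s)\,ds\Big).
\]
Then $e^{i\lambda_j\phi_j}$ has period $1/\tau$. Define two potentials
\begin{align*}
z_j&=\operatorname{Re}\,(i\lambda_j)^{-3}\,\nabla^\perp\big(b_je^{i\lambda_j\phi_j}\big),\\
h_j&=\operatorname{Re}\Big((i\lambda_j)^{-2}\,2(e_j\cdot V)\,b_je^{i\lambda_j\phi_j}
+(2i\lambda_j)^{-2}\,\tfrac12b_j^2e^{2i\lambda_j\phi_j}\Big),
\end{align*}
and put $z=\sum_jz_j$ and $h=\sum_jh_j$. The oscillating part of the perturbation and its error are
\begin{align}
w&=\Delta z,\nonumber\\
E&=\partial_t\big(\nabla z+(\nabla z)^T\big)+v\otimes w+w\otimes v+w\otimes w-Q-\nabla^\perp\otimes\nabla^\perp h.\label{e:E}
\end{align}
Both vanish for $t\notin(0,\theta)$, and $E$ is symmetric. Since $\div z=0$, we have $\div w=0$ and $\div(\nabla z+(\nabla z)^T)=w$. Taking the divergence of \eqref{e:E} therefore gives
\begin{equation}\label{e:w}
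\partial_tw+\div(v\otimes w+w\otimes v+w\otimes w)=\div(Q+E).
\end{equation}

\subsection{The new velocity, pressure and Reynolds stress}

Set $\tilde v=v+u+w$, $\tilde p=p+p'$ and
\begin{equation}\label{e:newR}
\tilde R=(R-R_*)+E+u\otimes(v+w)+(v+w)\otimes u+u\otimes u.
\end{equation}
Adding \eqref{e:ER}, \eqref{e:u} and \eqref{e:w} shows that $(\tilde v,\tilde p,\tilde R)$ is a smooth solution of \eqref{e:ER}. We undo the rescaling and call the result $(v_{q+1},p_{q+1},R_{q+1})$ on $\T^2\times I$. We do this for every $I\in\II_q$. Since $v_{q+1}=v_q$ at the endpoints of each $I$, we obtain a triple over $\II_q$, and hence over any refinement of $\II_q$.

\section{Perturbation estimates}\label{s:perturbation}

\subsection{Estimates on $u$}

\begin{lemma}\label{l:u}
We have $\|u\|_0\lesssim\eta$ and $\|\nabla u\|_0\lesssim\mu\eta$.
\end{lemma}

\begin{proof}
The $c_j$ are linear and $G_r$ preserves constants. Hence $u=-\PP\div G_{1/\mu}F$, where
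\[
F(t)=\int_0^tR\,ds+\sum_{j=1}^4\Big(\frac12\int_0^{t/\theta}g_j^2\Big)\big(2\delta-c_j(\bar R)\big)\,e_j\otimes e_j.
\]
Since $\|F\|_0\le13\delta$, the claims follow from \eqref{e:oseen} with $k=1$ and $k=2$, applied to the columns of $F$.
\end{proof}

\subsection{Estimates on $w$ and $E$}

In this subsection $0\le t\le\theta$. We write
\[
f=\OO(A)\qquad\text{if}\qquad\|f\|_0+\Lambda^{-1}\|\nabla f\|_0\lesssim A.
\]
The product rule gives $\OO(A)\,\OO(B)=\OO(AB)$.

\begin{lemma}\label{l:w}
We have $w=\OO(\mu^{1/2})$ and $E=\OO(\eta)$.
\end{lemma}

\begin{proof}
The $b_j$ have disjoint supports in time, so it suffices to consider one index $j$ at a time. We drop the index, write $\mathbf e$ for $e_j$, and denote the components of $\xi$ by $\xi^1,\xi^2$.

\smallskip
\emph{Step 1: the coefficients.} Call a function $a$ \emph{slow of size $A$} if $\|\nabla^ka\|_0\lesssim A\theta^{-k}$ for all $k\ge0$. Under products the sizes multiply. From \eqref{e:heat}, \eqref{e:unit} and \eqref{e:parameters} we obtain the following facts.
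\begin{itemize}
\item[(a)] $b$ and $\theta\,\partial_tb$ are slow of size $(\delta/\theta)^{1/2}=\mu^{1/2}$. Indeed, $2-\delta^{-1}c_j(G_{1/\mu}\bar R)$ takes values in $[1,3]$ and its derivatives of each order are $\lesssim1$. The same bounds then hold for the derivatives of its square root. In particular, $\lambda^{-1}\partial_tb$ is slow of size $\eta$.
\item[(b)] $V$ is slow of size $1$, and $\nabla V=G_\theta\nabla v$ is slow of size $\mu^2$. Hence $\nabla\phi-\xi=-\int_0^t\nabla(\xi\cdot V)\,ds$ is slow of size $\theta\mu^2=\eta$.
\item[(c)] $v=V+\OO(\eta)$, because $\|v-V\|_0\lesssim\theta\mu^2=\eta$ and $\|\nabla(v-V)\|_0\le2\le2\eta\Lambda$.
\end{itemize}

\emph{Step 2: differentiating a wave.} Let $a$ be slow of size $A$ and let $m\in\{1,2\}$. Then $ae^{im\lambda\phi}=\OO(A)$, since $\theta^{-1}\le\Lambda$ and $\|\nabla\phi\|_0\lesssim1$. Moreover,
\[
(im\lambda)^{-1}\partial_k\big(ae^{im\lambda\phi}\big)=(\xi^ka+a')\,e^{im\lambda\phi},
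\qquad a'=(\partial_k\phi-\xi^k)\,a+(im\lambda)^{-1}\partial_ka.
\]
By (b) and $(\lambda\theta)^{-1}\le\eta$, the function $a'$ is slow of size $\eta A$. Iterating, we get for $n\le3$
\begin{equation}\label{e:rule}
(im\lambda)^{-n}\partial_{k_1}\cdots\partial_{k_n}\big(ae^{im\lambda\phi}\big)
=\xi^{k_1}\cdots\xi^{k_n}\,ae^{im\lambda\phi}+\OO(\eta A).
\end{equation}

\emph{Step 3: the cancellation.} Since $|\xi|=1$ and $\xi^\perp=\mathbf e$, formula \eqref{e:rule} gives
\begin{equation}\label{e:wmain}
w=b\cos(\lambda\phi)\,\mathbf e+\OO(\eta\mu^{1/2}).
\end{equation}
This proves the first claim. Next, $\partial_t\phi=-\xi\cdot V$, so
\[
\partial_tz=\operatorname{Re}\,(i\lambda)^{-2}\nabla^\perp\Big(\big(-(\xi\cdot V)\,b+(i\lambda)^{-1}\partial_tb\big)e^{i\lambda\phi}\Big).
\]
Using \eqref{e:rule}, \eqref{e:wmain} and (a)--(c), we can now expand the terms of \eqref{e:E}:
\begin{align*}
\partial_t\big(\nabla z+(\nabla z)^T\big)&=-(\xi\cdot V)\,b\cos(\lambda\phi)\,(\xi\otimes\mathbf e+\mathbf e\otimes\xi)+\OO(\eta),\\
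v\otimes w+w\otimes v&=b\cos(\lambda\phi)\,(V\otimes\mathbf e+\mathbf e\otimes V)+\OO(\eta),\\
w\otimes w-Q&=\tfrac12b^2\cos(2\lambda\phi)\,\mathbf e\otimes\mathbf e+\OO(\eta),\\
-\nabla^\perp\otimes\nabla^\perp h&=-\Big(2(\mathbf e\cdot V)\,b\cos(\lambda\phi)+\tfrac12b^2\cos(2\lambda\phi)\Big)\mathbf e\otimes\mathbf e+\OO(\eta).
\end{align*}
Because $V=(\xi\cdot V)\,\xi+(\mathbf e\cdot V)\,\mathbf e$, we have
\[
V\otimes\mathbf e+\mathbf e\otimes V=(\xi\cdot V)(\xi\otimes\mathbf e+\mathbf e\otimes\xi)+2(\mathbf e\cdot V)\,\mathbf e\otimes\mathbf e.
\]
The four leading terms therefore add up to zero, and $E=\OO(\eta)$.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:stress}

\subsection{Reynolds stress and velocity estimates}

By \eqref{e:heat} and \eqref{e:unit},
\[
\|R-R_*\|_0\lesssim\mu^{-1}\mu^2\delta=\eta,\qquad\|\nabla(R-R_*)\|_0\le2\mu^2\delta=2\mu\eta.
\]
By Lemmas \ref{l:u} and \ref{l:w}, the terms of \eqref{e:newR} which contain $u$ are $\lesssim\eta$, and their gradients at time $t$ are $\lesssim\mu\eta+\eta\|\nabla w(t)\|_0$. The remaining term $E$ is estimated in Lemma \ref{l:w}. Recall that $w$ and $E$ vanish for $t\ge\theta$. Hence, for a universal constant $M\ge1$,
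\begin{gather}
\|\tilde v-v\|_0\le M\mu^{1/2},\qquad\|\tilde R\|_0\le M\eta,\label{e:out0}\\
\|\nabla\tilde v(t)\|_0+\eta^{-1}\|\nabla\tilde R(t)\|_0\le
\begin{cases}M\delta^{-2}&\text{for }0\le t\le\theta,\\ M\mu&\text{for }\theta\le t\le1.\end{cases}\label{e:out1}
\end{gather}
The inequality $[f]_\alpha\le2\|f\|_0^{1-\alpha}\|\nabla f\|_0^\alpha$ gives $[u(t)]_\alpha\lesssim\eta$ and $[w(t)]_\alpha\lesssim\Lambda^\alpha$. Since $\eta\le\theta$, after increasing $M$ we also have
\begin{equation}\label{e:out2}
\int_0^1[\tilde v(t)-v(t)]_\alpha\,dt\le M\theta\Lambda^\alpha=M\mu^{-1}\delta^{1-2\alpha}.
\end{equation}
This fixes $M$.

Now \eqref{e:out0} gives \eqref{e:C0} and $\|R_{q+1}\|_0\le M\eta=\delta_{q+1}$. Undoing the rescaling multiplies the integral in \eqref{e:out2} by $|I|^{1-\alpha}$. Summing over $I\in\II_q$ gives \eqref{e:L1}.

\subsection{New intervals}

Cut $[0,\theta]$ into $n_1$ equal pieces and $[\theta,1]$ into $n_2$ equal pieces, where
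\[
n_1=\big\lceil4M\mu^{-3}\delta^{-1}\big\rceil,\qquad n_2=\big\lceil4M\mu^{-1}\big\rceil.
\]
The pieces have length at most $\mu^2\delta^2/(4M)$ and $\mu/(4M)$, respectively. By \eqref{e:out1} and $\delta_{q+1}\ge\eta$, each piece $J$ satisfies
\[
|J|\,\big(\|\nabla\tilde v(t)\|_0+\delta_{q+1}^{-1}\|\nabla\tilde R(t)\|_0\big)\le\tfrac14\mu^2=\mu_{q+1}^2\qquad(t\in J).
\]
The left side is invariant under the rescaling. Let $\II_{q+1}$ consist of the images of these pieces in $I$, for all $I\in\II_q$. Then \eqref{e:inductive} holds at stage $q+1$. Finally, in the rescaled variables,
\[
\sum_J|J|^{1-\alpha}\le\theta^{1-\alpha}n_1^\alpha+n_2^\alpha
\le5M\big(\delta^{1-2\alpha}\mu^{-1-2\alpha}+\mu^{-\alpha}\big)\le10M\mu^{-\alpha}.
\]
In the last step we used $\delta\le\mu^4$ and $\alpha<\frac13$, which give $\delta^{1-2\alpha}\mu^{-1-2\alpha}\le\mu^{3-10\alpha}\le\mu^{-\alpha}$. Multiplying by $|I|^{1-\alpha}$ and summing over $I$ proves \eqref{e:S}. \qed

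\section{Proof of Theorem \ref{t:main}}\label{s:theorem}

\subsection{Choice of parameters}

Let $\mu_0=(16M)^{-2}$ and $\delta_0=\mu_0^4$, and define $\mu_q,\delta_q$ by \eqref{e:recursion}. Since $M\mu_q\le\frac1{16}$, induction gives $\delta_q\le\mu_q^4$ for all $q$. Moreover,
\begin{equation}\label{e:sum}
\sum_{q\ge0}M\mu_q^{1/2}=\frac1{16}\sum_{q\ge0}2^{-q/2}\le\frac14.
\end{equation}

\subsection{The initial triple}

As in \cite{B,BDS,GR}, we start from a shear flow which is switched on and off. Take $\chi\in C_c^\infty((0,1))$ with $\max|\chi|=\frac12$ and a positive integer $n$. Then
\[
v_0=\chi(t)\cos(2\pi nx_2)\,e_1,\qquad p_0=0,\qquad
R_0=\frac{\chi'(t)\sin(2\pi nx_2)}{2\pi n}\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
solves \eqref{e:ER}. Choose $n$ so large that $\|R_0\|_0\le\delta_0$. Then choose $\II_0$ so fine that \eqref{e:inductive} holds.

\subsection{Convergence to a nontrivial solution}

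We apply Proposition \ref{p:main} repeatedly. By \eqref{e:C0} and \eqref{e:sum}, $\|v_q-v_0\|_0\le\frac14$ at every stage, so the hypothesis $\|v_q\|_0\le1$ always holds. The $v_q$, extended by zero, converge uniformly on $\T^2\times\R$ to a continuous field $v$ supported in $\T^2\times[0,1]$. This field is nonzero, since $\|v_0\|_0=\frac12$ and $\|v-v_0\|_0\le\frac14$.

The stresses $R_q$ tend to zero uniformly. Normalized to have zero mean, the pressures equal $\Delta^{-1}\div\div(R_q-v_q\otimes v_q)$, so they converge in $L^\infty_t(L^2_x)$ by Plancherel's theorem. Passing to the limit in \eqref{e:ER}, we find that $v$ is a weak solution of \eqref{e:euler}.

Fix $0<\alpha<\frac13$ and let $A_q=\mu_q^{-1}\delta_q^{1-2\alpha}S_q(\alpha)$. By \eqref{e:recursion} and \eqref{e:S},
\[
\frac{A_{q+1}}{A_q}\le2\,(M\mu_q)^{1-2\alpha}\cdot10M\mu_q^{-\alpha}\le20M^2\mu_q^{1-3\alpha}\longrightarrow0.
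\]
Thus $\sum_qA_q$ converges, and \eqref{e:L1} yields
\[
\int_0^1[v(t)]_\alpha\,dt\le\int_0^1[v_0(t)]_\alpha\,dt+M\sum_{q\ge0}A_q<\infty.
\]

Finally, the field $(x_1,x_2,x_3,t)\mapsto(v(x_1,x_2,t),0)$ solves \eqref{e:euler} on $\T^3\times\R$ with the same pressure. It is continuous, nonzero and compactly supported in time, and it lies in $L^1_t(C^\alpha_x)$ for every $\alpha<\frac13$. \qed

\appendix

\section{Heat kernel estimates}

Regard a periodic function as a bounded function on $\R^2$. Then $G_r$ is convolution with the probability density $K_r(x)=(4\pi r^2)^{-1}e^{-|x|^2/(4r^2)}$. By scaling, $\int|x|K_r\,dx=Cr$ and $\int|\nabla^kK_r|\,dx=C_kr^{-k}$. This proves \eqref{e:heat}, with constants independent of the period. Comparing Fourier coefficients shows that
\[
\PP G_rf=G_rf+\int_{r^2}^\infty\nabla\div e^{s\Delta}f\,ds.
\]
For $k\ge1$, the last bound in \eqref{e:heat} therefore gives
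\[
\|\nabla^k\PP G_rf\|_0\lesssim\Big(r^{-k}+\int_{r^2}^\infty s^{-1-k/2}\,ds\Big)\|f\|_0\lesssim r^{-k}\|f\|_0,
\]
which is \eqref{e:oseen}.

\begin{thebibliography}{99}

\bibitem{BCK} E.~Bru\`e, M.~Colombo and A.~Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

\bibitem{B} T.~Buckmaster, Onsager's conjecture almost everywhere in time, \emph{Comm. Math. Phys.} 333 (2015), 1175--1198.

\bibitem{BDIS} T.~Buckmaster, C.~De Lellis, P.~Isett and L.~Sz\'ekelyhidi Jr., Anomalous dissipation for $1/5$-H\"older Euler flows, \emph{Ann. of Math.} 182 (2015), 127--172.

\bibitem{BDS} T.~Buckmaster, C.~De Lellis and L.~Sz\'ekelyhidi Jr., Dissipative Euler flows with Onsager-critical spatial regularity, \emph{Comm. Pure Appl. Math.} 69 (2016), 1613--1670.

\bibitem{BDSV} T.~Buckmaster, C.~De Lellis, L.~Sz\'ekelyhidi Jr. and V.~Vicol, Onsager's conjecture for admissible weak solutions, \emph{Comm. Pure Appl. Math.} 72 (2019), 229--274.

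\bibitem{BV} T.~Buckmaster and V.~Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019), 101--144.

\bibitem{CL1} A.~Cheskidov and X.~Luo, Sharp nonuniqueness for the Navier--Stokes equations, \emph{Invent. Math.} 229 (2022), 987--1054.

\bibitem{CL2} A.~Cheskidov and X.~Luo, $L^2$-critical nonuniqueness for the 2D Navier--Stokes equations, \emph{Ann. PDE} 9 (2023); arXiv:2105.12117.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{DS1} C.~De Lellis and L.~Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DS2} C.~De Lellis and L.~Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

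\bibitem{DS3} C.~De Lellis and L.~Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem{DH} L.~De Rosa and S.~Haffter, Dimension of the singular set of wild H\"older solutions of the incompressible Euler equations, \emph{Nonlinearity} 35 (2022); arXiv:2102.06085.

\bibitem{GR} V.~Giri and R.-O.~Radu, The Onsager conjecture in 2D: a Newton--Nash iteration, \emph{Invent. Math.} 238 (2024), 691--768.

\bibitem{Isett1} P.~Isett, \emph{H\"older continuous Euler flows in three dimensions with compact support in time}, Annals of Mathematics Studies 196, Princeton University Press, 2017.

\bibitem{Isett2} P.~Isett, A proof of Onsager's conjecture, \emph{Ann. of Math.} 188 (2018), 871--963.

\bibitem{Onsager} L.~Onsager, Statistical hydrodynamics, \emph{Nuovo Cimento (9)} 6 (1949), Supplemento, 279--287.

\bibitem{Scheffer} V.~Scheffer, An inviscid flow with compact support in space-time, \emph{J. Geom. Anal.} 3 (1993), 343--401.

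\end{thebibliography}

\end{document}
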